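# The dimension bound for $k$-porous sets by packing simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Järvenpää, Järvenpää, Käenmäki and Suomala proved that a bounded set in $\mathbb R^n$ with holes of relative size $\varrho$ in $k$ orthogonal directions, at every point and every small scale, has upper Minkowski dimension at most $n-k+c/\log\frac1{1-2\varrho}$. We prove this by one volume comparison. In a suitably separated subset, the Voronoi cell of each point reaches halfway to the centre of each of its holes, and so contains a large simplex. The proof needs no auxiliary lemma and gives an explicit constant.

## 1. Introduction

Let $1\le k\le n$, and let $B(x,r)$ denote a closed ball in $\mathbb R^n$. Following [3], $\operatorname{por}_k(A,x,r)$ is the supremum of those $\varrho$ for which there are $z_1,\dots,z_k\in\mathbb R^n$ with
$$
B(z_i,\varrho r)\subset B(x,r)\setminus A\quad\text{for all } i,
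\qquad (z_i-x)\cdot(z_j-x)=0\quad\text{for } i\ne j .
$$

Call a set *$s$-separated* if any two distinct points of it are at distance greater than $s$. For a nonempty bounded set $A$, let $P(s)$ be the largest cardinality of an $s$-separated subset of $A$. One of the standard equivalent definitions of the upper Minkowski dimension [5, Chapter 5] is
$$
\dim_{\mathrm M}A=\limsup_{s\downarrow0}\frac{\log P(s)}{\log(1/s)} .
$$
Since $P$ is monotone, the upper limit may be taken along any geometric sequence tending to $0$.

We prove the main theorem of [1] (Theorem 2.5 there) in full, with an explicit constant.

**Theorem.** *Let $0<\varrho<\frac12$ and $r_0>0$. Let $A\subset\mathbb R^n$ be a bounded set with $\operatorname{por}_k(A,x,r)>\varrho$ for all $x\in A$ and $0<r<r_0$. Then*
$$
\dim_{\mathrm M}A\le n-k+\frac{c}{\log\frac1{1-2\varrho}},
\qquad c=2\log(6^n4^kn!).
$$

### Previous results and proofs

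For $k=1$, Mattila [4] showed that porosity close to $\frac12$ forces the Hausdorff dimension to be at most $n-1+o(1)$. Salli [9] found the sharp order of the error term, for the Minkowski and packing dimensions, and Rajala [6] extended Salli's estimate to a class of metric spaces. For general $k$, Käenmäki and Suomala [3] derived the bound $n-k+o(1)$ for the Hausdorff dimension from a conical density theorem.

I know of two earlier routes to the Theorem itself.

* **The original proof [1].** The holes are replaced by half-spaces, which places the set near the boundary of a convex set. This boundary is cut into Lipschitz graphs. An induction then lowers the dimension one step at a time, using projections, a lemma on tilted half-spaces and Kirszbraun's theorem.

* **The covering lemma of Käenmäki, Rajala and Suomala** [2, Lemma 4.4 in the arXiv version]. A subset of a ball of radius $r$, with $k$-porosity at least $\varrho$ at scale $r$ at each of its points, can be covered by $C(n)(1-2\varrho)^{k-n}$ balls of radius $(1-2\varrho)r$. Iterating this gives the Theorem, and this is the simplest earlier proof I know. To prove the lemma, one covers the directions by $m$ narrow cones and sorts the points into $m^k$ classes according to the directions of their holes. Each class is localised to suitably small balls, and geometric estimates show that each piece can be covered like an $(n-k)$-dimensional set.

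Corresponding bounds for porous and mean porous measures are proved in [2] and [8].

### What is new

Both proofs have to deal with the fact that the directions of the holes vary from point to point. Both do so by cutting the set into nearly flat pieces.

The proof below never compares the directions at two different points. It attaches to each point of a separated set a simplex built from that point's own holes. A one-line identity shows that the simplices lie in different Voronoi cells, so they are disjoint however they are oriented. Adding up their volumes gives the bound. There are no cones, projections, Lipschitz graphs or small auxiliary parameters. The set is neither decomposed nor localised, and there is no induction on $k$.

Counting points through the volumes of their Voronoi cells is classical in sphere packing; see Rogers [7]. The scale ratio $\sqrt{1-2\varrho}$ appears in [3] and [1], and the final iteration is the usual one. The new step is the observation that the Voronoi cells reach halfway to the centres of the holes. The lemma of [2] descends by the smaller ratio $1-2\varrho$ in one step, but for the Theorem this affects only the value of $c$.

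Section 2 is the whole proof. Section 3, which is not needed for it, shows that the same cells give an asymptotic constant that is independent of $n$ and within a factor $2$ of the best possible.

## 2. Proof of the Theorem

If $\varrho\le\frac14$, then $\log\frac1{1-2\varrho}\le\log2$, so the asserted bound exceeds $n$ and is trivial. Assume therefore that $\varrho>\frac14$ and $A\neq\emptyset$. Put $\delta=\sqrt{1-2\varrho}$, so that
$$
\delta^2+\varrho^2=(1-\varrho)^2 .
$$

Fix $0<r<r_0$ and a $\delta r$-separated set $S\subset A$ with $P(\delta r)$ points. The Voronoi cells
$$
V_x=\{p\in\mathbb R^n:\ |p-x|<|p-y|\ \text{ for all } y\in S\setminus\{x\}\},\qquad x\in S,
$$
are pairwise disjoint. They are convex, being intersections of half-spaces. By separation, $V_x$ contains $B(x,\delta r/2)$.

**Each cell reaches halfway to the centres of the holes.** Let $x\in S$. By hypothesis there are $z_1,\dots,z_k$ such that the vectors $z_i-x$ are pairwise orthogonal and
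$$
|x-z_i|\le(1-\varrho)r,\qquad |y-z_i|>\varrho r\quad\text{for all }y\in A. \tag{1}
$$
Let $m_i=(x+z_i)/2$. For $y\in S\setminus\{x\}$, the parallelogram law gives
$$
2\bigl(|y-m_i|^2-|x-m_i|^2\bigr)
=|y-x|^2+|y-z_i|^2-|x-z_i|^2
>\bigl(\delta^2+\varrho^2-(1-\varrho)^2\bigr)r^2=0 .
$$
Hence $m_i\in V_x$.

**Comparing volumes.** By (1) with $y=x$, the $k$ orthogonal vectors $m_i-x$ have lengths between $r/8$ and $r/2$. Complete them to an orthogonal basis with $n-k$ vectors of length $\delta r/2$. Let $T_x$ be the simplex with vertex $x$ and these $n$ edge vectors. Its vertices lie in the convex set $V_x\cap B(x,r/2)$, so all of $T_x$ does. Thus the simplices $T_x$, $x\in S$, are disjoint, and
$$
\operatorname{vol}T_x\ge\frac1{n!}\Bigl(\frac r8\Bigr)^k\Bigl(\frac{\delta r}2\Bigr)^{n-k}
=\frac{\delta^{n-k}r^n}{2^n4^kn!}.
$$
The $P(r)$ balls of radius $r$ centred at the points of a largest $r$-separated subset of $A$ cover $A$. The concentric balls of radius $3r/2$ therefore cover all the simplices, and each of these balls has volume at most $(3r)^n$. Consequently
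$$
P(\delta r)\le C\delta^{k-n}P(r),\qquad C=6^n4^kn!. \tag{2}
$$

**Iterating.** With $r_1=r_0/2$, inequality (2) gives $P(\delta^jr_1)\le(C\delta^{k-n})^jP(r_1)$ for all $j\ge1$. Therefore
$$
\dim_{\mathrm M}A=\limsup_{j\to\infty}\frac{\log P(\delta^jr_1)}{j\log(1/\delta)}
\le n-k+\frac{\log C}{\log(1/\delta)}
=n-k+\frac{2\log C}{\log\frac1{1-2\varrho}} .\qquad\blacksquare
$$

As in [1, Corollary 2.6], the bound passes to the Hausdorff and packing dimensions without any uniformity in $x$.

**Corollary.** *Let $0<\varrho<\frac12$, and let $A\subset\mathbb R^n$ satisfy $\liminf_{r\downarrow0}\operatorname{por}_k(A,x,r)>\varrho$ for every $x\in A$. Then*
$$
\dim_{\mathrm H}A\le\dim_{\mathrm p}A\le n-k+\frac c{\log\frac1{1-2\varrho}} .
$$

*Proof.* The set $A$ is the union of the sets
$$
A_j=\{x\in A\cap B(0,j):\ \operatorname{por}_k(A,x,r)>\varrho\text{ for all }0<r<1/j\},\qquad j\ge1 .
$$
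A ball missing $A$ also misses $A_j$, so the Theorem applies to each $A_j$. Now use $\dim_{\mathrm H}A\le\dim_{\mathrm p}A\le\sup_j\dim_{\mathrm M}A_j$; see [5, Chapter 5]. $\blacksquare$

## 3. Supplement: the size of the constant

The factor $n!$ in (2) comes from keeping only one simplex in each cell. Using more of the cell removes the dependence on $n$ from the leading constant.

**Proposition.** *Under the hypotheses of the Theorem,*
$$
\dim_{\mathrm M}A\le n-k+\frac{2k\log2+o(1)}{\log\frac1{1-2\varrho}}\qquad\text{as }\varrho\uparrow\tfrac12,
$$
*where the $o(1)$ term depends only on $n$, $k$ and $\varrho$. The constant $2k\log2$ cannot be replaced by any number smaller than $k\log2$.*

*Proof.* Write $E(s)$ for the closed $s$-neighbourhood of a set $E$, and $\omega_k$ for the volume of the unit ball of $\mathbb R^k$. We use the standard formula [5, Chapter 5]
$$
\dim_{\mathrm M}A=n+\limsup_{R\downarrow0}\frac{\log\operatorname{vol}A(R)}{\log(1/R)} . \tag{3}
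$$
Keep the notation of Section 2. Fix $0<\eta<1$ and put
$$
s=\frac{(1+\eta)\delta r}{\eta},\qquad a=\frac{\eta r}{8\sqrt k},\qquad R=(1+\eta)a .
$$
Take $\varrho$ so close to $\frac12$, in terms of $\eta$ and $k$, that $s\le\eta a$.

Given $x\in S$, choose orthonormal coordinates in which $x=0$ and $m_i$ lies on the positive $i$-th axis. Let $K_x=V_x\cap B(x,s)$. Let $D$ be its projection onto the last $n-k$ coordinates, and let $|D|$ be the $(n-k)$-dimensional volume of $D$, with $|D|=1$ if $k=n$. Then $\operatorname{vol}K_x\le\omega_ks^k|D|$.

Let $Q=\{u\in[0,\infty)^k\times\{0\}^{n-k}:|u|\le a\}$. The coordinates of any point of $\eta^{-1}Q$ sum to at most $r/8$. Since $|m_i|\ge r/8$, the set $\eta^{-1}Q$ lies in the convex hull of $0,m_1,\dots,m_k$, and hence in $V_x$. By convexity, and because $s+a\le R$,
$$
(1-\eta)K_x+Q\subset V_x\cap A(R).
$$
Over each point of $(1-\eta)D$, the set on the left contains a translate of $Q$. By Fubini's theorem,
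$$
\operatorname{vol}\bigl(V_x\cap A(R)\bigr)\ge(1-\eta)^{n-k}|D|\,2^{-k}\omega_ka^k
\ge(1-\eta)^n\Bigl(\frac a{2s}\Bigr)^k\operatorname{vol}K_x . \tag{4}
$$

By maximality of $S$ we have $A\subset S(\delta r)$, and so $A(\delta r/\eta)\subset S(s)$. The sets $K_x$ cover $S(s)$ apart from a subset of finitely many hyperplanes. Put
$$
q=\frac{8\sqrt k\,\delta}{\eta^2(1+\eta)},
$$
so that $qR=\delta r/\eta$ and $s/a=(1+\eta)^2q$. In particular $q<1$. Summing (4) over $x\in S$ gives
$$
\operatorname{vol}A(qR)\le C_\eta\,q^k\operatorname{vol}A(R),\qquad C_\eta=2^k(1+\eta)^{2k}(1-\eta)^{-n}.
$$
This holds for all small $R$, because $r\in(0,r_0)$ was arbitrary. Iterating, and using (3) and the monotonicity of $\operatorname{vol}A(R)$, we obtain
$$
\dim_{\mathrm M}A\le n-k+\frac{\log C_\eta}{\log(1/q)} .
$$
For fixed $\eta$ we have $\log(1/q)\sim\frac12\log\frac1{1-2\varrho}$ as $\varrho\uparrow\frac12$. Since $C_\eta\to2^k$ as $\eta\downarrow0$, the upper bound follows.

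For the lower bound we use the example from [9] and [1, Remark 2.7]. Let $\lambda=(1-2\varrho)/4$. Let $C_\lambda\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two end subintervals of relative length $\lambda$. The set $A=C_\lambda^k\times[0,1]^{n-k}$ has dimension
$$
n-k+\frac{k\log2}{\log(1/\lambda)}=n-k+\frac{k\log 2+o(1)}{\log\frac1{1-2\varrho}} .
$$

It remains to check its porosity. Given $t\in C_\lambda$ and $0<r<1-2\lambda$, choose $j\ge1$ with
$$
(1-2\lambda)\lambda^j<r\le(1-2\lambda)\lambda^{j-1}.
$$
The point $t$ is within $\lambda^{j+1}<2\lambda r$ of an endpoint of its $j$-th level interval. Beyond that endpoint lies a gap of length at least $(1-2\lambda)\lambda^{j-1}\ge r$. So one of the intervals $(t+2\lambda r,\,t+r)$ and $(t-r,\,t-2\lambda r)$ misses $C_\lambda$. Applying this to each of the first $k$ coordinates of a point $x\in A$ gives $\operatorname{por}_k(A,x,r)\ge\frac12-\lambda>\varrho$. $\blacksquare$
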